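\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\y}{\overline{y}}

\title{A short analysis of LP-rounding for facility location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the Chudak--Shmoys algorithm for metric uncapacitated facility
location. Byrka, Ghodsi and Srinivasan showed that, with scaling parameter
$\gamma<2$, it multiplies the fractional opening cost of each facility by
$\gamma$ in expectation, and the fractional connection cost of each client by
at most $\max\{1+2e^{-\gamma},\,(e^{-1}+e^{-\gamma})/(1-1/\gamma)\}$.
We give a short, self-contained proof of this theorem for the same algorithm.
Earlier proofs rest on a geometric lemma of Byrka and Aardal, which is proved
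by a nested case analysis. We replace the case analysis by one weighted sum of
triangle inequalities. The theorem then follows from one application of
convexity.
\end{abstract}

\section{Introduction}

Facility location asks for the best trade-off between paying for facilities
and making clients travel to them. In the metric Uncapacitated Facility
Location problem (UFL), the input consists of facilities $\F$ and clients $\C$
in a common metric space. Facility $i$ can be opened at price $f_i\ge 0$ and
lies at distance $c_{ij}$ from client $j$. A solution opens some facilities,
and pays their prices plus the distance from each client to its nearest open
facility.

Under standard complexity assumptions, no polynomial-time algorithm has a ratio
below $1.463\ldots$~\cite{GK}, and one that loses a factor $\gamma$ on opening
costs must lose $1+2e^{-\gamma}$ on connection costs~\cite{JMMSV}. Byrka and
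Aardal~\cite{BA} matched the second bound for $\gamma\ge 1.678$. They used the
LP-rounding algorithm of Chudak and Shmoys~\cite{CS} with the scaling and
clustering rule of Sviridenko~\cite{Svi}; this algorithm is known as
$CS(\gamma)$. Byrka, Ghodsi and Srinivasan~\cite[Theorem~2.5]{BGS} then showed
that, for $\gamma<2$, the expected connection cost of every client under
$CS(\gamma)$ is at most
\[
 \beta(\gamma)=\max\left\{1+2e^{-\gamma},\
 \frac{e^{-1}+e^{-\gamma}}{1-1/\gamma}\right\}
\]
times its fractional connection cost. Li~\cite{Li} refined the analysis, and
reached the ratio $1.488$ by randomizing $\gamma$ and combining the result with
a greedy algorithm. The ratio $1.463\ldots$ was recently attained by
Hajiaghayi, Mahdian and Mirrokni~\cite{HMM}, building on~\cite{BGH,OAI}. These
recent works use a different, iterative rounding with a much longer analysis,
and do not bound the cost of $CS(\gamma)$.

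In this paper we give a simpler proof of the theorem of Byrka, Ghodsi and
Srinivasan. Its difficulty lies in the event that none of the facilities
fractionally serving a client is opened. The client then turns to a nearby
cluster, but the conditioning may have removed the best facilities of that
cluster. Byrka and Aardal bound the average distance to the remaining ones by a
nested case analysis. Their lemma is quoted in~\cite{BGS} and sharpened
in~\cite{Li}, and later analyses~\cite{FMMP,LS,YC} reuse or adapt it.

We write one triangle inequality for each facility of the cluster and add these
inequalities with the fractional openings as weights. This gives Li's sharper
bound without any cases, and it does so conditioned on \emph{any} subset of the
client's facilities being unopened. That freedom lets us cap the connection
cost and integrate its tail, so the other lemma that~\cite{BGS} quotes
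from~\cite{BA} is not needed. The weighted sum is the step that we believe to
be new; Section~\ref{sec:compare} credits the other ingredients. The proof uses
no outside results.

\section{Uncapacitated Facility Location problem}

We first recall the algorithm and isolate the two properties that the proof
uses. For a parameter $\gamma\ge1$, algorithm $CS(\gamma)$ does the following.
\begin{enumerate}
\item Compute a solution $(x^*,y^*)$ of the LP-relaxation.
\item Scale the openings to $\y=\gamma y^*$, and find the close facilities of
      each client.
\item Greedily form disjoint clusters, each consisting of the close facilities
      of one client.
\item Open exactly one facility in each cluster, choosing $i$ with probability
      $\y_i$. Open each facility $i$ outside the clusters with probability
      $\y_i$. All these choices are independent.
\item Send every client to its nearest open facility.
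\end{enumerate}

\paragraph{LP-relaxation.}
The relaxation minimizes $\sum_i f_iy_i+\sum_{i,j}c_{ij}x_{ij}$ subject to
\[
 \sum_{i\in\F}x_{ij}=1\quad(j\in\C),\qquad
 0\le x_{ij}\le y_i\quad(i\in\F,\ j\in\C).
\]
In the analysis, $(x^*,y^*)$ may be any feasible solution. We write
$F^*_i=f_iy^*_i$ and $C^*_j=\sum_i c_{ij}x^*_{ij}$.

\paragraph{Scaling and clustering.}
Discard the facilities with $\y_i=0$. The \emph{mass} of a set $A$ of
facilities is $\y(A)=\sum_{i\in A}\y_i$. For nonempty $A$, the average distance
from client $j$ to $A$ is
\[
 d(j,A)=\frac{1}{\y(A)}\sum_{i\in A}\y_i\,c_{ij}.
\]
The set $C_j$ of \emph{close facilities} of $j$ is the unit of mass nearest to
$j$, with ties broken arbitrarily. As usual, facilities are split into
co-located copies that share the original mass, so that every $\y_i$ is at most
$1$ and every $C_j$ consists of whole facilities. Each opened copy is charged
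the full price. Let $a_j=d(j,C_j)$ and $m_j=\max_{i\in C_j}c_{ij}$; these are
$d^{(c)}_j$ and $d^{(max)}_j$ in~\cite{BGS}.

Step~3 scans the clients in non-decreasing order of $a_j+m_j$, and makes $C_j$
a cluster if it is disjoint from all earlier clusters. Call each cluster, and
each single facility outside the clusters, a \emph{block}. By construction:
\begin{itemize}
\item[(P1)] The blocks are rounded independently. Each opens at most one
  facility, and facility $i$ is opened with probability $\y_i$.
\item[(P2)] For every client $j$ there is a cluster $C_{j'}$, possibly with
  $j'=j$, such that $C_{j'}\cap C_j\ne\emptyset$ and
  $a_{j'}+m_{j'}\le a_j+m_j$.
\end{itemize}

\subsection{Analysis}

Let $\gamma>1$. Fix a client $j$, and let $X$ be its distance to the nearest
open facility. The total mass is at least $\gamma$, so we may define the set
$D_j$ of \emph{distant facilities} as the $\gamma-1$ units of mass nearest to
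$j$ outside $C_j$. If only part of some facility is needed, we regard it as two
copies in the same block; this changes neither the algorithm nor (P1) and (P2).
Put $a=a_j$, $m=m_j$ and $b=d(j,D_j)$. Then $a\le m\le b$.

The set $C_j\cup D_j$ is the cheapest way for $j$ to select $\gamma$ units of
mass, and $(\gamma x^*_{ij})_{i\in\F}$ is another way. Hence
$a+(\gamma-1)b\le\gamma C^*_j$, that is,
\begin{equation}\label{eq:lp}
 a+(1-1/\gamma)(b-a)\le C^*_j .
\end{equation}
We say that a set of facilities is \emph{missed} if none of them is opened.

\begin{lemma}\label{lem:miss}
Every set $A$ of facilities is missed with probability at most $e^{-\y(A)}$.
\end{lemma}

\begin{proof}
By (P1), the probability is the product of $1-\y(A\cap B)$ over all blocks $B$,
and $1-s\le e^{-s}$.
\end{proof}

\begin{lemma}\label{lem:backup}
If $A\subseteq C_j\cup D_j$ is missed with positive probability, then
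\[
 E[X\mid A\text{ is missed}]\le a+2m+(\gamma-1)(b-m).
\]
\end{lemma}

\begin{proof}
Let $K=C_{j'}$ be the cluster given by (P2). It always opens a facility, so
$K\setminus A\neq\emptyset$. By (P1), given that $A$ is missed, this facility
is drawn from $K\setminus A$ with probabilities proportional to $\y$. It
therefore suffices to bound $H=d(j,K\setminus A)$. We claim that
\begin{align}
 H      &\le c_{ij}+c_{ij'}+m_{j'} &&\text{for } i\in K\cap A,\label{eq:in}\\
 c_{ij} &\le m+c_{ij'}+m_{j'}      &&\text{for } i\in K\setminus A.\label{eq:out}
\end{align}
For (\ref{eq:in}), reach any $k\in K\setminus A$ by the path
$j\to i\to j'\to k$. For (\ref{eq:out}), reach $i$ by the path
$j\to k\to j'\to i$, where $k\in C_j\cap K$.

Multiply the inequality for each $i\in K$ by $\y_i$, and add. Since $\y(K)=1$,
the left-hand sides add up to $\y(K\cap A)H+\y(K\setminus A)H=H$, and the terms
$c_{ij'}$ add up to $a_{j'}$. Thus
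\begin{equation}\label{eq:sum}
 H\le a_{j'}+m_{j'}+m+\sum_{i\in K\cap A}\y_i\,(c_{ij}-m).
\end{equation}
The difference $c_{ij}-m$ is nonpositive on $C_j$ and nonnegative on $D_j$. So
the last sum is at most $\sum_{i\in D_j}\y_i(c_{ij}-m)=(\gamma-1)(b-m)$.
Finally, $a_{j'}+m_{j'}\le a+m$ by (P2).
\end{proof}

We can now prove the theorem, which is stated in~\cite{BGS} for
$1\le\gamma<2$. At $\gamma=1$ the factor $\beta(\gamma)$ is infinite, and only
the claim about opening costs has content.

\begin{theorem}\label{thm:main}
Let $1\le\gamma\le3$. Under $CS(\gamma)$, the expected opening cost of every
facility $i$ is $\gamma F^*_i$, and the expected connection cost of every
client $j$ is at most
\[
 \max\left\{1+2e^{-\gamma},\ \frac{e^{-1}+e^{-\gamma}}{1-1/\gamma}\right\}
 \cdot C^*_j .
\]
\end{theorem}

\begin{proof}
The copies of facility $i$ have total mass $\gamma y^*_i$, so the first claim
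follows from (P1).

For the second, let $\gamma>1$ and $T=a+2b$. As $\gamma-1\le2$ and $m\le b$,
the bound in Lemma~\ref{lem:backup} is at most $T$. Let
$A_t=\{i\in C_j\cup D_j: c_{ij}\le t\}$. Define $Y$ to be the distance from $j$
to the nearest open facility of $A_T$, or $T$ if $A_T$ is missed. If $A_T$ is
not missed, then $X\le Y$. Given that it is missed, $X$ has expectation at most
$T=Y$ by Lemma~\ref{lem:backup}. Hence $E[X]\le E[Y]$. For $t<T$, we have $Y>t$
exactly when $A_t$ is missed, so Lemma~\ref{lem:miss} gives
\begin{equation}\label{eq:tail}
 E[X]\le\int_0^T\Pr[Y>t]\,dt\le\int_0^T e^{-\y(A_t)}\,dt .
\end{equation}

Let $u=u(t)$ and $v=v(t)$ be the fractions of the mass of $C_j$ and of $D_j$,
respectively, that lie farther than $t$ from $j$. Then
$\int_0^\infty u\,dt=a$ and $\int_0^\infty v\,dt=b$. Also $0\le u\le v\le1$,
because $u>0$ forces $v=1$. Therefore
\[
 \y(A_t)=(1-u)+(\gamma-1)(1-v)=u\cdot0+(v-u)\cdot1+(1-v)\cdot\gamma
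\]
is a convex combination of $0$, $1$ and $\gamma$. By convexity of the
exponential,
\begin{align*}
 e^{-\y(A_t)}&\le u+(v-u)e^{-1}+(1-v)e^{-\gamma}\\
             &=e^{-\gamma}+(1-e^{-1})\,u+(e^{-1}-e^{-\gamma})\,v .
\end{align*}
Substitute this into (\ref{eq:tail}), and extend the integrals of the last two
terms, which are nonnegative, to $[0,\infty)$. We obtain
\begin{align}
 E[X]&\le e^{-\gamma}T+(1-e^{-1})\,a+(e^{-1}-e^{-\gamma})\,b\label{eq:T}\\
     &=(1+2e^{-\gamma})\,a+(e^{-1}+e^{-\gamma})(b-a).\nonumber
\end{align}
Both $a$ and $b-a$ are nonnegative. Comparing their coefficients with those in
(\ref{eq:lp}) gives $E[X]\le\beta(\gamma)\,C^*_j$.
\end{proof}

Let $\gamma_0\approx1.6774$ be the value at which the two terms of
$\beta(\gamma)$ are equal.

\begin{corollary}
Started from an optimal LP solution, $CS(1.575)$ has expected cost at most
$1.575$ times the optimum. For $\gamma_0\le\gamma\le3$, the expected cost of
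$CS(\gamma)$ is at most $\gamma\sum_iF^*_i+(1+2e^{-\gamma})\sum_jC^*_j$.
\end{corollary}

\begin{proof}
At $\gamma=1.575$ we have $1+2e^{-\gamma}<1.42$ and
$e^{-1}+e^{-\gamma}<0.5749<\gamma-1$, so $\beta(\gamma)<\gamma$. In general,
the first term of $\beta(\gamma)$ attains the maximum exactly when
$1-1/\gamma\ge(e^{-1}+e^{-\gamma})/(1+2e^{-\gamma})$. The left side increases
with $\gamma$, and the right side decreases because $e^{-1}<1/2$. So this holds
precisely for $\gamma\ge\gamma_0$.
\end{proof}

The restriction $\gamma\le3$ is only a convenience. For $\gamma>3$, the bound
in Lemma~\ref{lem:backup} decreases in $m$, so we may take
$T=3a+(\gamma-1)(b-a)$. Then (\ref{eq:T}) reads
\[
 E[X]\le(1+2e^{-\gamma})\,a+\bigl(e^{-1}+(\gamma-2)e^{-\gamma}\bigr)(b-a).
\]
The last coefficient is at most $e^{-1}+e^{-3}<2/3<1-1/\gamma$, so
(\ref{eq:lp}) again gives $E[X]\le(1+2e^{-\gamma})C^*_j$.

\subsection{Comparison with earlier analyses}\label{sec:compare}

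For $A=C_j\cup D_j$, inequality (\ref{eq:sum}) yields
\[
 d\bigl(j,C_{j'}\setminus(C_j\cup D_j)\bigr)
 \le a_{j'}+m_{j'}+(2-\gamma)m+(\gamma-1)b .
\]
This bound is due to Li~\cite{Li}, and for $\gamma<2$ it implies the bound
$a_{j'}+m_{j'}+b$ of Byrka and Aardal~\cite{BA}. The two kinds of path in
(\ref{eq:in}) and (\ref{eq:out}) go back to Chudak and Shmoys~\cite{CS}. The
earlier proofs choose one kind or the other for the whole cluster.
In~\cite{BA}, the choice depends first on the distance between $j$ and $j'$,
and then on $d(j',C_{j'}\cap D_j)$; the last case carries a deficit through a
chain of further averages. Adding the inequalities removes the need to choose.
Each distance $c_{ij'}$ occurs exactly once, on the way into $j'$ or on the way
out, so the only average taken from $j'$ is the unconditioned one, $a_{j'}$.

Lemma~\ref{lem:miss} and integration of the tail are standard. Bounds on the
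connection cost by integrals over a client's distance profile appear
in~\cite{Li,Svi}, and tail probabilities are used for this type of rounding
in~\cite{DKM}. Our final comparison of coefficients corresponds to the
interpolation by the parameter $\rho_j$ in~\cite{BGS}.

The proof in~\cite{BGS} instead distinguishes whether a close facility, only a
distant one, or neither is open. It bounds the conditional cost in each event
with a second lemma from~\cite{BA}, on the expected distance to the nearest
open facility of a set. The middle event needs extra care, because a cluster
may meet both $C_j$ and $D_j$. For example, let $\gamma=1.5$, put clients $j$
and $j'$ at the points $0$ and $3$ of a line, and put masses $0.4$, $0.1$,
$0.9$, $0.1$ at $-3$, $-2$, $2$, $4$. The only cluster is $\{2,4\}$. Given that
$C_j=\{-2,2\}$ is missed, a distant facility is certainly open, yet $X$ has
expectation $3.6$, while $b=3.2$. Inequality (\ref{eq:tail}) avoids this
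conditioning, and it also treats cluster centers like all other clients.

\begin{thebibliography}{99}

\bibitem{BA}
J.~Byrka and K.~Aardal.
\newblock An optimal bifactor approximation algorithm for the metric
  uncapacitated facility location problem.
\newblock {\em SIAM J. Comput.}, 39(6):2212--2231, 2010.

\bibitem{BGS}
J.~Byrka, M.~Ghodsi, and A.~Srinivasan.
\newblock {LP}-rounding algorithms for facility-location problems.
\newblock arXiv:1007.3611, 2010.

\bibitem{BGH}
J.~Byrka, Y.~Guo, Y.~Hu, S.~Li, C.~Wan, and Z.~Wang.
\newblock $k$-Clustering via iterative randomized rounding.
\newblock arXiv:2604.06046, 2026.

\bibitem{CS}
F.~A. Chudak and D.~B. Shmoys.
\newblock Improved approximation algorithms for the uncapacitated facility
  location problem.
\newblock {\em SIAM J. Comput.}, 33(1):1--25, 2003.

\bibitem{DKM}
R.~Dabas, S.~Khuller, and M.~Maiti.
\newblock Individually fair facility location.
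\newblock arXiv:2611.16138, 2026.

\bibitem{FMMP}
C.~G. Fernandes, L.~A.~A. Meira, F.~K. Miyazawa, and L.~L.~C. Pedrosa.
\newblock A systematic approach to bound factor-revealing {LP}s and its
  application to the metric and squared metric facility location problems.
\newblock arXiv:1111.1672, 2011.

\bibitem{GK}
S.~Guha and S.~Khuller.
\newblock Greedy strikes back: Improved facility location algorithms.
\newblock {\em J. Algorithms}, 31(1):228--248, 1999.

\bibitem{HMM}
M.~Hajiaghayi, M.~Mahdian, and V.~Mirrokni.
\newblock Metric facility location at the approximation threshold.
\newblock arXiv:2611.35229, 2026.

\bibitem{JMMSV}
K.~Jain, M.~Mahdian, E.~Markakis, A.~Saberi, and V.~V. Vazirani.
\newblock Greedy facility location algorithms analyzed using dual fitting with
  factor-revealing {LP}.
\newblock {\em J. ACM}, 50(6):795--824, 2003.

\bibitem{LS}
E.~Lee and K.~Shin.
\newblock Facility location on high-dimensional {E}uclidean spaces.
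\newblock arXiv:2501.18105, 2025.

\bibitem{Li}
S.~Li.
\newblock A 1.488 approximation algorithm for the uncapacitated facility
  location problem.
\newblock {\em Inf. Comput.}, 222:45--58, 2013.

\bibitem{OAI}
OpenAI.
\newblock The approximation threshold for metric $k$-median.
\newblock Preprint, github.com/openai/math, 2026.

\bibitem{Svi}
M.~Sviridenko.
\newblock An improved approximation algorithm for the metric uncapacitated
  facility location problem.
\newblock In {\em IPCO}, pages 240--257, 2002.

\bibitem{YC}
L.~Yan and M.~Chrobak.
\newblock {LP}-rounding algorithms for the fault-tolerant facility placement
  problem.
\newblock arXiv:1205.1281, 2012.

\end{thebibliography}

\end{document}
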